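\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{propintro}{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exs}[thm]{Examples}
\newtheorem{question}[thm]{Question}
\swapnumbers
\theoremstyle{definition}
\newtheorem{setup}[thm]{Notation and hypotheses}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\marque}{\refstepcounter{thm}\medskip\noindent\textbf{\thethm. }}

\begin{document}

\title[Sharp Chern class bounds for uniruled manifolds]{Chern classes of uniruled manifolds:\\ sharp bounds and the case of equality}
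\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$. When $X$ is covered by rational curves, several lower bounds for $c_2(X)$ in terms of $c_1(X)^2$ are known.

If $X$ carries a minimal covering family of rational curves of anticanonical degree $\ell$, then Druel proves that
$$c_2(X)-\frac{\ell-1}{2\ell}\,c_1(X)^2$$
cuts out an effective cycle on the cone swept out by the curves through a general point. His main theorem raises the constant by $1/\ell^2$, unless the curves are the lines of a family of projective spaces. He asks whether the resulting cycle vanishes only for families of quadrics (see \cite{Dr06} Th\'eor\`emes 5.3, 5.4 and Question 2.4). Araujo and Castravet extended his computation and used it to find planes on Fano manifolds with positive second Chern character (see \cite{AC12}).

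If the family is unsplit and its tangent directions at a general point form a single quadric, then $X$ is generically a quadric bundle. This is due to Araujo, and rests on a theorem of Mok (see \cite{Ar09}, \cite{Mk08}).

If $-K_X$ is nef, then
$$\Big(c_2(X)-\frac14\,c_1(X)^2\Big)\cdot N_1\cdots N_{n-2}\ge 0$$
for all nef divisors $N_i$. This is the smooth case of a recent theorem of H.~Liu, which improves one of Ou (see \cite{Li26}, \cite{Ou23}). For Fano varieties of Picard number one, see also \cite{Li19} and \cite{LL25}.

\medskip
We show that the constant in Druel's theorem can be raised as far as $\frac{\ell^2-1}{2\ell^2}$, the only obstruction being the planes of $X$. We determine when his cycle vanishes, which answers his question. Finally, when $-K_X$ is nef, we prove his first inequality on $X$ itself. This replaces the constant $\frac14$ above by $\frac{\ell-1}{2\ell}$.

\section{Statement of the results}

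\begin{setup}\label{setup}
Let $H$ be an irreducible component of the scheme of morphisms $\PP^1\to X$ that are birational onto their images, and suppose that its curves cover a dense subset of $X$. Let $V$ be the quotient of $H$ by $\mathrm{PGL}(2)$, with universal family $\pi:U\to V$ and evaluation map $\iota:U\to X$. For $x\in X$, let $V_x$ be the quotient of $\{[f]\in H: f(0)=x\}$ by the stabiliser of $0$, with the corresponding maps
$$\pi_x:U_x\to V_x,\qquad \iota_x:U_x\to X.$$
We assume that $H$ is \emph{minimal}: $V_x$ is proper for general $x$. It is \emph{unsplit} if $V$ is proper. We write $V'_x$ for a component of $V_x$ and put $U'_x=\pi_x^{-1}(V'_x)$.

Let $\ell=c_1(X)\cdot f_*\PP^1$ for $[f]\in H$. We assume $\ell\ge3$, since for $\ell=2$ the cycles below vanish for dimension reasons. For $t\in\QQ$, put
$$\Delta_t=c_2(X)-\Big(\frac{\ell-1}{2\ell}+\frac{t}{\ell^2}\Big)c_1(X)^2.$$
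Druel's two theorems concern $\Delta_0$ and $\Delta_1$.

A \emph{plane containing} $[f]\in H$ is a finite morphism $\PP^2\to X$ whose restriction to some line is $f$. Let $\Pi_f$ be the union of $f(\PP^1)$ and of the images of these planes. For $[f]$ general, put
$$\delta=\ell-1-\dim\Pi_f.$$
\end{setup}

We have $0\le\delta\le\ell-2$. The value $\delta=0$ is the exceptional case of Druel's theorem, and $\delta=\ell-2$ means that the general curve lies on no plane (see Lemma \ref{planes}). The following result therefore contains both of his theorems.

\begin{thmintro}[see Theorem \ref{main}]
Under the hypotheses \ref{setup}, let $x\in X$ be general. The cycle
$${\iota_x}_*(U'_x)\cdot\Delta_t\in A_{\ell-3}(X)\otimes\QQ$$
is effective for every rational number $t\le\min\{\delta,\frac{\ell-1}{2}\}$. In particular, if the general curve of $H$ lies on no plane, then
$${\iota_x}_*(U'_x)\cdot\Big(c_2(X)-\frac{\ell^2-1}{2\ell^2}\,c_1(X)^2\Big)$$
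is effective.
\end{thmintro}

Let $Q_\ell$ be the smooth quadric of dimension $\ell$. We say that $H$ is \emph{of quadric type} if there are a normal variety $\hX$, a finite surjective morphism $\hX\to X$ and a dominant rational map $\varphi:\hX\dashrightarrow Z$ with the following properties, where $F$ is the normalisation of the closure of a general fibre.
\begin{enumerate}
\item There are a finite group $G\subset\mathrm{Aut}(Q_\ell)$, acting freely outside a finite set, and a birational morphism $F\to Q_\ell/G$ which is an isomorphism over the complement of a finite set.
\item The induced map $Q_\ell\dashrightarrow X$ sends a general line birationally onto a curve of $H$.
\end{enumerate}

\begin{thmintro}[see Theorem \ref{equality}]
Under the hypotheses \ref{setup}, the cycle ${\iota_x}_*(U_x)\cdot\Delta_1$ vanishes for general $x$ if and only if $H$ is of quadric type. If this holds and $H$ is unsplit, then $\varphi$ can be chosen to restrict, on a dense open subset of $\hX$, to a smooth proper fibration with fibres $Q_\ell$.
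\end{thmintro}

\begin{propintro}[see Proposition \ref{two}]
Under the hypotheses \ref{setup}, let $\ell\ge5$ and let $x$ be general. The cycle ${\iota_x}_*(U'_x)\cdot\Delta_2$ is effective, unless $\delta=0$, or $H$ is of quadric type, or each curve of $V'_x$ is the image of a line under a finite morphism $\PP^{\ell-2}\to X$.
\end{propintro}

The last result does not involve the cone ${\iota_x}(U_x)$.

\begin{thmintro}[see Theorem \ref{global}]
Let $X$ be a projective manifold of dimension $n\ge2$ with $-K_X$ nef. Let $\ell\ge2$ be an integer such that every covering family of rational curves has anticanonical degree at least $\ell$. Then
$$\Big(c_2(X)-\frac{\ell-1}{2\ell}\,c_1(X)^2\Big)\cdot N_1\cdots N_{n-2}\ge0$$
for all nef divisors $N_i$. If $X$ is Fano and the $N_i$ are ample, equality holds only for $X\simeq\PP^{\ell-1}$.
\end{thmintro}

\begin{rems}
The bound on $t$ in the first theorem is optimal for every $\ell$ and every $\delta\le\frac{\ell-1}2$, and also when there are no planes. We do not claim optimality for each intermediate value of $\delta$. The constant of the last theorem is optimal for every $\ell\ge3$ (see Examples \ref{examples}).

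In the arXiv version of \cite{Dr06}, Question 2.4 is stated with quadrics of dimension $\ell-1$. Lines on $Q_m$ have anticanonical degree $m$, so this should read $\ell$. With that correction, the answer is positive for unsplit families and negative in general: both the modification and the group in (1) occur. For an unsplit family with $V_x$ connected, the structure of $X$ also follows from \cite{Ar09}.

The last theorem does not hold with $\Delta_1$ in place of $\Delta_0$, even when $X$ is Fano and $\delta>0$ (see Examples \ref{examples}). We leave the following case open.
\end{rems}

\begin{question}
Under the hypotheses \ref{setup}, suppose that $X$ has Picard number one and that $\delta>0$. Is $\Delta_1\cdot c_1(X)^{n-2}\ge0$?
\end{question}

\section{Lines on the scheme $V_x$}

\marque\label{recall}
We keep the hypotheses \ref{setup} and put $p=\ell-2$. Let $x$ be general. Then $V'_x$ is a projective manifold of dimension $p$. The tangent map $\tau$, from $V'_x$ to the space of lines in $T_{X,x}$, is a finite morphism (see \cite{Ke02} Theorems 3.3 and 3.4). It is birational onto its image (see \cite{HM04} Theorem 1). The divisor $L=\tau^*\cO(1)$ is thus ample and base point free.

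The section $\sigma\subset U'_x$ contracted to $x$ has normal bundle $\cO(-L)$. If $A$ is an ample divisor on $X$, of degree $a$ on the curves, then $\iota_x^*A\equiv a(\sigma+\pi_x^*L)$. In particular $\iota_x$ contracts no curve outside $\sigma$.

A curve $f$ is \emph{standard} if $f^*T_X\simeq\cO(2)\oplus\cO(1)^{p}\oplus\cO^{n-p-1}$. This happens exactly when $\tau$ is an immersion at $[f]$ (see \cite{Ar06} Proposition 2.7). The affine tangent space to the image of $\tau$ is then the fibre of the ample part $T^+=\cO(2)\oplus\cO(1)^p$.

\begin{lem}[see \cite{Dr06}]\label{cycle}
Put $D_t=K_{V'_x}+(\ell-1-t)L$. Then
$${\iota_x}_*(U'_x)\cdot\Delta_t={\iota_x}_*\big(\pi_x^*D_t\cdot(\sigma+\pi_x^*L)\big).$$
This cycle is effective if $D_t$ is $\QQ$-linearly equivalent to an effective divisor. Its degree with respect to $A$ is $a^{p-1}D_t\cdot L^{p-1}$.
\end{lem}

\begin{proof}
For $t=0$ the formula is established in the proof of \cite{Dr06} Th\'eor\`eme 5.3. The general case follows from $\iota_x^*c_1(X)=\ell(\sigma+\pi_x^*L)$ and $\sigma\cdot(\sigma+\pi_x^*L)=0$. The other assertions follow from \ref{recall}.
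\end{proof}

\marque\label{stein}
Let $U^\circ\subset U$ be the open set lying over the free curves. It is irreducible and smooth over $X$. Let $\nu:\hX\to X$ be the normalisation of $X$ in the algebraic closure of $\CC(X)$ in $\CC(U^\circ)$, and let $\hat\iota:U^\circ\to\hX$ be the induced map. Through every point of $\hat\iota(U^\circ)$ there is a local analytic section of $\nu$. Since $\hX$ is normal, $\nu$ is \'etale at such a point.

The free curves of $H$ therefore lift to the \'etale locus $M\subset\hX$ of $\nu$. The map $\hat\iota$ is smooth, and small deformations of lifted curves are lifted curves. Over a dense open set $M^\circ\subset M$, the map $\hat\iota$ is projective with connected fibres $V_y$, and the tangent map is defined. For general $x$, the components of $V_x$ are the $V_y$ with $\nu(y)=x$ (see the proof of \cite{Dr06} Th\'eor\`eme 5.4). In particular, \emph{the number $D_t\cdot L^{p-1}$ depends neither on the general point $x$ nor on the component $V'_x$}.

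\medskip
A \emph{line} on a polarised variety is a rational curve of degree one. The construction of planes from lines used below is that of \cite{AC12} Lemma 2.3.

\begin{lem}\label{planes}
Let $x\in X$ and $[f]\in V'_x$ be general. Let $\Sigma\subset V'_x$ be the union of $[f]$ and of the lines of $(V'_x,L)$ through $[f]$. Then $\dim\Sigma=p-\delta$. Moreover:
\begin{enumerate}
\item $\delta=0$ if and only if $(V'_x,L)\simeq(\PP^p,\cO(1))$;
\item every covering family of lines on $V'_x$ has anticanonical degree at most $\ell-1-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Over a line through $[f]$, the bundle $U'_x$ is the blow-up of $\PP^2$ at a point, and $\sigma$ cuts out the exceptional curve. Hence $\iota_x$ induces a plane containing $f$.

Conversely, let $g:\PP^2\to X$ be a plane containing $f$, and let $o\in\PP^2$ be the point corresponding to $0\in\PP^1$. As $f$ is free, the lines through $o$ define a rational map $\beta:\PP^1\dashrightarrow V'_x$, which extends to a nonconstant morphism. The composite $\tau\circ\beta$ is nonconstant and is induced by the linear map $dg_o$. So $\beta(\PP^1)$ is a line. We conclude that $\Pi_f=\iota_x(\pi_x^{-1}\Sigma)$, whence $\dim\Sigma=\dim\Pi_f-1=p-\delta$.

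If $\delta=0$, then $\tau(V'_x)$ is a cone with vertex at its general point. It is thus a linear space, and $\tau$ is an isomorphism onto it. The converse is clear. Finally, in a covering family of lines of anticanonical degree $m$, those through a point sweep out a set of dimension at least $m-1$ (see \cite{Ko96} IV 2.6). This gives (2).
\end{proof}

By \cite{Ar06} Theorem 3.1, condition (1) yields the fibration in projective spaces that appears in Druel's theorem.

\section{Uniformisation by quadrics}

We keep the notation of \ref{stein}. For $p=1$, the pair $(Q_p,\cO(1))$ means $(\PP^1,\cO(2))$. Step 2 of the next proof is Mok's parallel transport of the second fundamental form (see \cite{Mk08}).

\begin{prop}\label{quadric}
If $(V_y,L)\simeq(Q_p,\cO(1))$ for general $y\in M$, then $H$ is of quadric type.
\end{prop}

\begin{proof}
We shrink $M^\circ$ so that the hypothesis and the facts of \ref{recall} hold at all its points. By a curve we mean a lifted curve.

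\smallskip
\emph{Step 1: a foliation.} Let $y\in M^\circ$. A proper base point free subsystem of $|\cO_{Q_p}(1)|$ defines a double cover of $\PP^p$. As $\tau$ is birational, it must embed $V_y$ as a smooth quadric hypersurface in the projectivisation of a subspace $\cW_y\subset T_{M,y}$ of dimension $\ell$. In particular all curves of $V_y$ are standard.

The spaces $\cW_y$ define a saturated subsheaf $\cW\subset T_M$. On a resolution of $\hX$ that is an isomorphism over $M$, the curves form a minimal covering family, whose members through a general point $y$ are parametrised by $V_y$. Hence $\cW$ is integrable: its Frobenius bracket vanishes on the tangent lines to the quadric, and these span $\wedge^2\cW_y$ (see \cite{HM98} Proposition 9 and \cite{Ar09} \S3).

Outside a closed set $B\subset M$ of codimension at least two, $\cW$ is a subbundle, and the equations of the quadrics extend to a quadratic form $b$ on $\cW$, with values in a line bundle, such that $b_y\ne0$ for all $y$. Fix a general curve $f:\PP^1\to M$. It is standard, it meets $M^\circ$, and it avoids $B$ because $\hat\iota$ is smooth.

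\smallskip
\emph{Step 2: $b$ is nondegenerate along $f$.} Identify $\PP^1$ with the fibre of $U^\circ$ over $[f]$. For $u\in\PP^1$ and $y=f(u)$, the tangent map embeds the germ of $\hat\iota^{-1}(y)$ at $u$ in the space of lines of $T_{M,y}$. As $u$ varies, the tangent spaces to these germs form the bundle $T_{\hat\iota}|_{\PP^1}\simeq\cO(-1)^p$. Their normal spaces form the bundle
$$\mathcal{H}om(T_{\PP^1},f^*T_M/T^+)\simeq\cO(-2)^{n-p-1}.$$
The second fundamental forms thus give a map $\mathrm{Sym}^2(\cO(-1)^p)\to\cO(-2)^{n-p-1}$, which has constant coefficients. Their kernel is zero when $f(u)\in M^\circ$, so it is zero for every $u$.

By continuity, each germ lies in the quadric $\{b_y=0\}$, which also has dimension $p$. If $b_y$ were degenerate, this quadric would be a cone, and the second fundamental form would have a nonzero kernel at a general point of the germ. So $b_y$ is nondegenerate.

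\smallskip
\emph{Step 3: a rational map from $Q_\ell$.} On the open subset of $M\setminus B$ where $b$ is nondegenerate, the leaves of $\cW$ are complex conformal manifolds of dimension $\ell\ge3$. One of them contains $f$ as an immersed null curve. Let $\nabla$ be the Levi-Civita connection of a local metric in the conformal class, and let $v$ be a local tangent field to the curve. Since $v$ is null, the class of $\nabla_vv$ modulo $v$ does not depend on the metric. It defines a map
$$\cO(4)\simeq T_{\PP^1}^{\otimes2}\longrightarrow f^*T_M/T_{\PP^1}\simeq\cO(1)^p\oplus\cO^{n-p-1},$$
which must vanish. So $f$ is a null geodesic. A connected complex conformal manifold containing an immersed rational null geodesic is conformally flat (see \cite{Be01} Theorem 4). Hence the leaf is flat.

Extend the immersion $f$ to a local biholomorphism from a simply connected manifold containing $\PP^1$ to the leaf. By Liouville's theorem, local conformal isomorphisms of $Q_\ell$ extend to automorphisms, so this manifold has a developing map to $Q_\ell$. Since $\deg f^*\cW\le\ell$, the developing map sends $\PP^1$ isomorphically onto a line $\lambda$. It is therefore injective near $\PP^1$. Inverting it, we obtain a holomorphic immersion $\psi$ of a neighbourhood of $\lambda$ into $M$, which is conformal onto an open subset of the leaf.

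Fix $q\in\lambda$ with $y=\psi(q)\in M^\circ$. Take a standard affine chart $\CC^\ell\subset Q_\ell$ centred at $q$, whose coordinate axes are null and close to $\lambda$. The parallels to the axes through points near $q$ are lines of $Q_\ell$ close to $\lambda$, and $\psi$ is algebraic on each of them. Thus the affine coordinates of $\psi$ are rational in each variable separately. By Hurwitz's theorem they are rational (see \cite{BM48} Chapter IX, \S5). So $\psi$ extends to a rational map $Q_\ell\dashrightarrow\hX$.

It follows that the general leaf of $\cW$ is algebraic. There is then a rational map $\varphi:\hX\dashrightarrow Z$ whose general fibre has the same closure as the image of such a map $\psi$.

\smallskip
\emph{Step 4: $\psi$ is an immersion outside a finite set.} Embed $\hX$ in a projective space and let $d$ be the degree of the curves. Since $\psi$ is regular along $\lambda$, it is given by sections of $\cO_{Q_\ell}(d)$ without fixed component.

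For a line $\lambda'$ through $q$, let $C_{\lambda'}$ be the unique curve of $V_y$ with tangent direction $d\psi_q(T_{\lambda'})$. If $\lambda'$ is close to $\lambda$, then $\psi|_{\lambda'}$ is a deformation of $f$, so $\psi$ maps $\lambda'$ into $C_{\lambda'}$. The lines through $q$ form an irreducible family, so this holds for all of them, wherever $\psi$ is defined. Now $\psi|_{\lambda'}$ is not constant and $C_{\lambda'}$ has degree $d$. Hence $\lambda'$ contains no base point of $\psi$, and $\psi|_{\lambda'}$ is the normalisation of $C_{\lambda'}$.

Along $\lambda'$, the differential of $\psi$ is then a map
$$\cO(2)\oplus\cO(1)^p\oplus\cO\longrightarrow\cO(2)\oplus\cO(1)^p\oplus\cO^{n-p-1}$$
which is injective at $q$. It is an isomorphism between the ample parts, since they have the same rank and degree. It induces a nonzero constant map on the quotients. So it is injective at every point of $\lambda'$.

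Let $S\subset Q_\ell$ be the complement of the open set on which $\psi$ is a well defined immersion into $M$. We have shown that $S$ misses the union of the lines through $q$, which is a hyperplane section. Therefore $S$ is finite.

\smallskip
\emph{Step 5: the group.} Let $F$ be the normalisation of the closure of the image of $\psi$. Let $G$ be the finite group of automorphisms $g$ of $Q_\ell$ with $\psi\circ g=\psi$. It preserves $S$, and it acts freely outside $S$ because $\psi$ is locally injective there.

If two points of $Q_\ell$ have the same general image in $F$, then $\psi$ induces a conformal isomorphism between neighbourhoods of them. By Liouville's theorem it extends to an element of $G$. So $(Q_\ell\setminus S)/G\to F$ is birational and quasi-finite, hence an open immersion.

Consider the closure of its graph in $F\times Q_\ell/G$. Over a point of $F$ outside the image of the open immersion, the fibre is contained in the finite set $S/G$. The closure is thus finite and birational over $F$, so it is isomorphic to $F$. This gives a morphism $F\to Q_\ell/G$ which is an isomorphism over the complement of $S/G$.
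\end{proof}

\begin{prop}\label{unsplit}
In the situation of Proposition \ref{quadric}, suppose that $H$ is unsplit. Then $\varphi$ restricts, on a dense open subset of $\hX$, to a smooth proper fibration with fibres $Q_\ell$.
\end{prop}

\begin{proof}
Embed $X$ in a projective space and let $d$ be the degree of the curves, so that $\nu\circ\psi$ is given by sections of $\cO_{Q_\ell}(d)$. Let $\lambda'$ be any line of $Q_\ell$. By Step 4 its image is a curve. This curve lies in a limit of images of general lines, and such a limit is an integral curve of degree $d$ because $H$ is unsplit. So $\lambda'$ contains no base point and is mapped birationally onto its image. Thus $\nu\circ\psi$, and hence $\psi$, is a finite morphism.

An element $g\ne1$ of $G$ would preserve a line, by the holomorphic Lefschetz formula on the variety of lines. It would act nontrivially on this line, since it has finitely many fixed points. This contradicts birationality. Hence $G=\{1\}$ and $F\simeq Q_\ell$.

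After shrinking $Z$, the normalised graph $\Gamma$ of $\varphi$ is a smooth proper fibration over $Z$ with fibres $Q_\ell$. The ramification divisor of $\Gamma\to X$ has degree $\ell-\ell=0$ on the lines, so it misses the general fibre. After shrinking $Z$ again, $\Gamma\to\hX$ is birational and quasi-finite, hence an open immersion.
\end{proof}

\section{A slope estimate}

\marque\label{bb}
We use the optimal form of bend-and-break, due to Jovinelly, Lehmann and Riedl (see \cite{JLR25} Theorem 1.1). \emph{Let $Y$ be a projective manifold, $N$ a nef $\QQ$-divisor and $C\subset Y$ an irreducible curve with $K_Y\cdot C<0$. Through every point of $C$ there is a rational curve $R$ with}
$$N\cdot R\le(\dim Y+1)\,\frac{N\cdot C}{-K_Y\cdot C}.$$
We combine it with the fact that a divisor which is not pseudoeffective is negative on some covering family of curves (see \cite{BDPP13}).

The passage from the leaves to the whole variety in the next lemma follows \cite{Ou23} and \cite{Li26}.

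\begin{lem}\label{foliation}
Let $\cG$ be a foliation of rank $k\ge1$ with algebraic general leaves on a projective manifold $Y$. Let $N$ be a nef $\QQ$-divisor such that $N\cdot R\ge1$ for every rational curve $R$ tangent to $\cG$ through a very general point. Then $(k+1)N-c_1(\cG)$ is pseudoeffective.
\end{lem}

\begin{proof}
Choose a smooth birational model $e:Y'\to Y$ on which $\cG$ becomes the foliation $\cG'$ defined by a fibration. Let $W$ be a very general fibre. By \ref{bb}, the divisor $K_W+(k+1)e^*N|_W$ is pseudoeffective.

Let $A$ be ample on $Y'$ and let $\varepsilon>0$ be rational. Choose an effective $B\sim_\QQ(k+1)e^*N+\varepsilon A$ such that $(W,B|_W)$ is klt. Then $K_W+B|_W$ is big. Whenever the pair induced on a general fibre is log canonical with nonnegative Kodaira dimension, $K_{\cG'}+B$ is pseudoeffective (see \cite{Dr17} Proposition 4.1, or \cite{Li26} Proposition 2.5). It remains to push forward to $Y$ and let $\varepsilon\to0$.
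\end{proof}

Let $P\to X$ be the $\CC^*$-bundle associated with $\omega_X$. Let $\cE$ be the sheaf on $X$ of $\CC^*$-invariant vector fields on $P$. It is the canonical extension
$$0\longrightarrow\cO_X\longrightarrow\cE\longrightarrow T_X\longrightarrow0.$$
The idea of bounding its slopes when $-K_X$ is nef is taken from \cite{Li26}, which contains the case $\ell=2$ of the following result.

\begin{prop}\label{slope}
Suppose that $-K_X$ is nef and that every covering family of rational curves on $X$ has anticanonical degree at least $\ell$. Let $\gamma$ be a product of $n-1$ nef divisor classes. Then every subsheaf $\cF\subset\cE$ of rank $r$ satisfies
$$c_1(\cF)\cdot\gamma\le\frac r\ell\,c_1(X)\cdot\gamma.$$
\end{prop}

\begin{proof}
By continuity we may assume that the factors of $\gamma$ are ample. We may then assume that $\cF$ is the maximal destabilising subsheaf of $\cE$ and that its slope is positive. The Lie bracket induces a linear map $\wedge^2\cF\to\cE/\cF$, which vanishes by comparison of slopes. So $\cF$ defines a $\CC^*$-invariant foliation on $P$.

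Its general leaves are algebraic. Indeed, on the $\PP^1$-bundle $\overline P$ compactifying $P$, the foliation is the saturation of the pull-back of $\cF$. By the Mehta--Ramanathan theorem, $\cF$ is ample on general complete intersection curves of large degree with class proportional to $\gamma$. The variety $\overline P$ is covered by curves mapping finitely onto such curves. With respect to their class, the foliation has positive minimal slope, and \cite{CP19} Theorem 1.1 applies.

If $\cO_X\subset\cF$, then $\cF/\cO_X$ is a foliation of rank $r-1\ge1$ on $X$ with algebraic general leaves. Lemma \ref{foliation} with $N=-K_X/\ell$ gives the result.

Otherwise $\cF\cap\cO_X=0$, since $\cF$ is saturated, and $\cF$ injects into $T_X$. Applying the lemma on $X$ would only give the factor $r+1$. We apply it instead to a join of $m$ copies of $X$. Let
$$Y=\PP\Big(\bigoplus_{i=1}^m\mathrm{pr}_i^*\,\omega_X^{-1}\Big)\longrightarrow X^m$$
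be the bundle of rank one quotients, and let $q_i:Y\to X$ be the projections. The tautological class $\xi$ is nef. The coordinate hyperplanes $B_i\subset Y$ have class $\xi-q_i^*c_1(X)$, and their complement is $P^m/\CC^*$, for the diagonal action. Accordingly,
$$T_Y\big(-\log\textstyle\sum B_i\big)\simeq\Big(\bigoplus_i q_i^*\cE\Big)\Big/\cO_Y.$$
The sheaf $\bigoplus q_i^*\cF$ therefore injects into $T_Y$. Its saturation $\cG$ is a foliation of rank $mr$. The general leaves of $\cG$ are images of products of leaves in $P$, so they are algebraic.

At a general point, $\cG$ contains no nonzero vector tangent to the fibre of $Y\to X^m$. So if $R$ is a rational curve tangent to $\cG$ through a very general point, some $q_i$ is nonconstant on $R$. The curve $q_i(R)$ passes through a very general point of $X$, and $R\not\subset B_i$. Hence
$$\xi\cdot R\ge q_i^*c_1(X)\cdot R\ge\ell.$$
By Lemma \ref{foliation} with $N=\xi/\ell$, the class
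$$\alpha=\frac{mr+1}{\ell}\,\xi-\sum_iq_i^*c_1(\cF)$$
is pseudoeffective.

Define a linear form $\Lambda$ on $N^1(Y)=N^1(X^m)\oplus\mathbf{R}\xi$ as follows. Put $\Lambda(\xi)=c_1(X)\cdot\gamma$. For $\beta\in N^1(X^m)$, put $\Lambda(\beta)=\sum_i\beta_i\cdot\gamma$, where $\beta_i$ is the restriction of $\beta$ to a copy of the $i$-th factor. Then $\Lambda(B_i)=0$, and $\Lambda$ is nonnegative on pull-backs of effective divisors of $X^m$. Decomposing a section into monomials in the fibre coordinates, we see that every effective divisor on $Y$ is linearly equivalent to the sum of such a pull-back and a combination of the $B_i$. Thus $\Lambda(\alpha)\ge0$, that is,
$$m\,c_1(\cF)\cdot\gamma\le\frac{mr+1}{\ell}\,c_1(X)\cdot\gamma.$$
We divide by $m$ and let $m\to\infty$.
\end{proof}

\section{Proof of the results}

We first need an auxiliary statement from adjunction theory. It is a variant of a conjecture of Beltrametti and Sommese (see \cite{BS95} Chapter 7), and follows quickly from \ref{bb}.

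\begin{lem}\label{adjunction}
Let $L$ be an ample divisor on a projective manifold $Y$ of dimension $p\ge1$, and let $s\ge\frac{p+1}2$ be rational. Suppose that every covering family of lines on $(Y,L)$ has anticanonical degree at most $s$. Then $K_Y+sL$ is $\QQ$-linearly equivalent to an effective divisor.
\end{lem}

\begin{proof}
By the nonvanishing theorem of \cite{BCHM10}, it is enough to show that $K_Y+sL$ is pseudoeffective. Suppose that it is not. Let $\theta>s$ be the least number such that $N=K_Y+\theta L$ is nef. The cone theorem gives a rational curve $E$ with
$$\theta\,L\cdot E=-K_Y\cdot E\le p+1<2\theta.$$
So $E$ is a line of anticanonical degree $\theta$. Its deformations form a proper family, which by hypothesis does not cover $Y$. By \cite{Ko96} IV 2.6, the members through a suitable point $y$ sweep out a closed set $Y_1$ of dimension at least $\theta$.

We claim that every rational curve $R$ through a very general point satisfies
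\begin{equation}\label{lower}
N\cdot R\ge2\theta-(p+1).
\end{equation}
Since $N$ is nef, Mori's bend-and-break reduces the claim to the case $-K_Y\cdot R\le p+1$. It is then clear if $L\cdot R\ge2$.

If $L\cdot R=1$, then $R$ belongs to a proper covering family of anticanonical degree $m\le s<\theta$. Its members through $y$ sweep out a closed set $Y_2$ of dimension at least $m-1$. Every curve in $Y_1$ is numerically proportional to $E$, and every curve in $Y_2$ to $R$ (see \cite{Ko96} II 4.21). These two classes are not proportional, so $Y_1\cap Y_2$ is finite. All components of $Y_1$ and $Y_2$ contain $y$, whence $\theta+m-1\le p$. As $N\cdot R=\theta-m$, the claim follows.

Now take a curve $C$ through a very general point with $(K_Y+sL)\cdot C<0$. By \ref{bb}, there is a rational curve $R$ through that point with
$$N\cdot R\le(p+1)\Big(\frac{\theta\,L\cdot C}{-K_Y\cdot C}-1\Big)<(p+1)\Big(\frac\theta s-1\Big)\le2\theta-(p+1).$$
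This contradicts \eqref{lower}.
\end{proof}

\begin{thm}\label{main}
Under the hypotheses \ref{setup}, let $x\in X$ be general. The cycle ${\iota_x}_*(U'_x)\cdot\Delta_t$ is effective for every rational number $t\le\min\{\delta,\frac{\ell-1}2\}$.
\end{thm}

\begin{proof}
Put $s=\ell-1-t$. Then $s\ge\frac{\ell-1}2=\frac{p+1}2$ and $s\ge\ell-1-\delta$. By Lemma \ref{planes}, we may apply Lemma \ref{adjunction} to $(V'_x,L)$. So $D_t=K_{V'_x}+sL$ is $\QQ$-linearly equivalent to an effective divisor, and Lemma \ref{cycle} concludes the proof.
\end{proof}

If the general curve lies on no plane, then $\delta=\ell-2\ge\frac{\ell-1}2$, and $t=\frac{\ell-1}2$ gives the constant $\frac{\ell^2-1}{2\ell^2}$.

\begin{thm}\label{equality}
Under the hypotheses \ref{setup}, the following are equivalent.
\begin{enumerate}
\item The cycle ${\iota_x}_*(U_x)\cdot\Delta_1$ is zero for general $x$.
\item This cycle has degree zero for general $x$.
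\item The family $H$ is of quadric type.
\end{enumerate}
If they hold and $H$ is unsplit, then $\varphi$ can be chosen to restrict, on a dense open subset of $\hX$, to a smooth proper fibration with fibres $Q_\ell$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2). By Lemma \ref{cycle} and \ref{stein}, we have $D_1\cdot L^{p-1}=0$ on every component $V'_x$, where $D_1=K_{V'_x}+pL$. In particular $(V'_x,L)\not\simeq(\PP^p,\cO(1))$, so $|D_1|$ is base point free (see \cite{Dr06} Lemme 5.2). Hence $D_1\sim0$, which gives (1). By \cite{KO73}, we also get $(V'_x,L)\simeq(Q_p,\cO(1))$. Propositions \ref{quadric} and \ref{unsplit} now give (3) and the last assertion.

Assume (3). A general point $x$ is the image of a general point of one of the quadrics, and the map $Q_\ell\dashrightarrow X$ is an immersion at that point. So $\tau(V_x)$ contains a smooth quadric of dimension $p$, which is the image of some component $V'_x$. Since $\tau$ is finite and birational, $(V'_x,L)\simeq(Q_p,\cO(1))$. Thus $D_1\cdot L^{p-1}=0$ on this component, hence on all of them by \ref{stein}. This gives (2).
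\end{proof}

\begin{prop}\label{two}
Under the hypotheses \ref{setup}, let $\ell\ge5$ and let $x$ be general. If ${\iota_x}_*(U'_x)\cdot\Delta_2$ is not effective, then $\delta=0$, or $H$ is of quadric type, or each curve of $V'_x$ is the image of a line under a finite morphism $\PP^{\ell-2}\to X$.
\end{prop}

\begin{proof}
By Lemma \ref{cycle} and the base point free theorem, $D_2=K_{V'_x}+(p-1)L$ is not nef. As $p\ge3$, the pair $(V'_x,L)$ is $(\PP^p,\cO(1))$, or $(Q_p,\cO(1))$, or a scroll over a curve (see \cite{Fu87}). The first two cases are covered by Lemma \ref{planes} and Theorem \ref{equality}. In the third, the restriction of $U'_x$ to a fibre of the scroll is the blow-up of $\PP^p$ at a point, and $\iota_x$ induces the required morphism.
\end{proof}

\begin{thm}\label{global}
Let $X$ be a projective manifold of dimension $n\ge2$ with $-K_X$ nef. Let $\ell\ge2$ be an integer such that every covering family of rational curves has anticanonical degree at least $\ell$. Then
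$$\Big(c_2(X)-\frac{\ell-1}{2\ell}\,c_1(X)^2\Big)\cdot N_1\cdots N_{n-2}\ge0$$
for all nef divisors $N_i$. If $X$ is Fano and the $N_i$ are ample, equality holds only for $X\simeq\PP^{\ell-1}$.
\end{thm}

\begin{proof}
We may assume that the $N_i$ are ample. Put $\eta=N_1\cdots N_{n-2}$, $\gamma=c_1(X)\cdot\eta$ and $v=c_1(X)^2\cdot\eta$. If $v=0$, the assertion is \cite{Ou23} Corollary 1.5. Assume $v>0$.

Let $\cE_i$ be the graded pieces of the Harder--Narasimhan filtration of $\cE$ with respect to $\gamma$, with ranks $r_i$ and slopes $\mu_i$. Then $\sum r_i\mu_i=v$. We have $\mu_i\ge0$ because $T_X$ is generically nef (see \cite{Ou23} Theorem 1.3), and $\mu_i\le v/\ell$ by Proposition \ref{slope}. Bogomolov's inequality for the $\cE_i$ (see \cite{La04}, or \cite{Li26} \S2.2, for nef polarisations) and the Hodge index theorem give
$$\big(c_1(X)^2-2c_2(X)\big)\cdot\eta=\sum_i2\,\mathrm{ch}_2(\cE_i)\cdot\eta\le\sum_i\frac{c_1(\cE_i)^2\cdot\eta}{r_i}\le\frac1v\sum_ir_i\mu_i^2\le\frac v\ell.$$
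This is the desired inequality.

If $X$ is Fano, all the $\mu_i$ are positive (see \cite{Li26} Proposition 2.9). Equality then forces $\mu_i=v/\ell$ for all $i$, so $\ell=n+1$. By \cite{CMSB02}, $X$ is a projective space.
\end{proof}

\begin{exs}\label{examples}
(a) Let $Y$ be a connected submanifold of dimension $\ell-2$ of a hyperplane of $\PP^N$, and let $X$ be the blow-up of $\PP^N$ along $Y$. The lines meeting $Y$ give a minimal family of degree $\ell$ with $(V_x,L)\simeq(Y,\cO(1))$ (see \cite{Hw10}).

Take for $Y$ a hypersurface of degree $k+1$ in $\PP^{\ell-1}$, with $0\le k\le\frac{\ell-1}2$. The set $\Sigma$ of Lemma \ref{planes} has dimension $\ell-2-k$, so $\delta=k$. Moreover $D_t=(k-t)L$. For $t>\delta$ the cycle of Theorem \ref{main} has negative degree and is not effective.

Take for $Y$ the second Veronese embedding of $\PP^{\ell-2}$. Then the general curve lies on no plane, and $D_t\sim_\QQ(\frac{\ell-1}2-t)L$. The cycle is not effective for $t>\frac{\ell-1}2$.

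\smallskip
(b) Let $X$ be the blow-up of $Q_\ell$ at a point (compare the remarks following the Main Theorem of \cite{Ar09}). The lines give a minimal family of quadric type, so ${\iota_x}_*(U_x)\cdot\Delta_1=0$. A positive answer to Druel's question would give a finite surjective morphism $Q_\ell\to X$. This is impossible, because $X$ has Picard number two.

\smallskip
(c) Write $Q_\ell=\{\sum_{i=0}^{\ell+1}x_ix_{\ell+1-i}=0\}$. Let $G$ be generated by $x_i\mapsto\zeta^ix_i$, where $\zeta$ is a root of unity of prime order greater than $\ell+1$. Only coordinate points have nontrivial stabilisers. Let $X$ be a projective resolution of $Q_\ell/G$ which is an isomorphism over the smooth locus. The lines through a general point of $Q_\ell$ avoid the fixed points, so none of them is preserved by $G$. The map to $X$ is thus \'etale along these lines and birational on each. They give a minimal family of quadric type with group $G$.

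\smallskip
(d) If $X$ is the product of $\PP^{\ell-1}$ and an abelian variety, then $\Delta_0=0$, and $c_1(X)^2\not\equiv0$ for $\ell\ge3$. So the constant of Theorem \ref{global} is optimal.

Finally, let $X=\PP^\ell\times Q_\ell$ with $\ell\ge3$. The covering family of least degree consists of the lines of the second factor, and it has $\delta=1$. A plane in the first factor is numerically proportional to a product of nef divisors. On it, the ratio of $c_2(X)$ to $c_1(X)^2$ is
$$\frac{\ell}{2(\ell+1)}<\frac{\ell-1}{2\ell}+\frac1{\ell^2}.$$
So Theorem \ref{global} fails for $\Delta_1$.
\end{exs}

\begin{thebibliography}{BCHM10}

\bibitem[Ar06]{Ar06} C. Araujo, \textit{Rational curves of minimal degree and characterizations of projective spaces}, Math. Ann. \textbf{335} (2006), 937--951.

\bibitem[Ar09]{Ar09} C. Araujo, \textit{Identifying quadric bundle structures on complex projective varieties}, Geom. Dedicata \textbf{139} (2009); arXiv:0811.0940.

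\bibitem[AC12]{AC12} C. Araujo, A.-M. Castravet, \textit{Polarized minimal families of rational curves and higher Fano manifolds}, Amer. J. Math. \textbf{134} (2012), 87--107.

\bibitem[Be01]{Be01} F. A. Belgun, \textit{Null-geodesics in complex conformal manifolds and the LeBrun correspondence}, J. Reine Angew. Math. \textbf{536} (2001); arXiv:math/0002225.

\bibitem[BS95]{BS95} M. Beltrametti, A. Sommese, \textit{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BM48]{BM48} S. Bochner, W. T. Martin, \textit{Several complex variables}, Princeton University Press, 1948.

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \textit{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

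\bibitem[CP19]{CP19} F. Campana, M. P\u{a}un, \textit{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem[CMSB02]{CMSB02} K. Cho, Y. Miyaoka, N. Shepherd-Barron, \textit{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem[Dr06]{Dr06} S. Druel, \textit{Classes de Chern des vari\'et\'es unir\'egl\'ees}, Math. Ann. \textbf{335} (2006). Numbering as in arXiv:math/0502207.

\bibitem[Dr17]{Dr17} S. Druel, \textit{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7765--7787.

\bibitem[Fu87]{Fu87} T. Fujita, \textit{On polarized manifolds whose adjoint bundles are not semipositive}, Adv. Stud. Pure Math. \textbf{10} (1987), 167--178.

\bibitem[Hw10]{Hw10} J.-M. Hwang, \textit{Equivalence problem for minimal rational curves with isotrivial varieties of minimal rational tangents}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 607--620.

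\bibitem[HM98]{HM98} J.-M. Hwang, N. Mok, \textit{Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation}, Invent. Math. \textbf{131} (1998), 393--418.

\bibitem[HM04]{HM04} J.-M. Hwang, N. Mok, \textit{Birationality of the tangent map for minimal rational curves}, Asian J. Math. \textbf{8} (2004), 51--63.

\bibitem[JLR25]{JLR25} E. Jovinelly, B. Lehmann, E. Riedl, \textit{Optimal bounds in Bend-and-Break}, arXiv:2509.08065.

\bibitem[Ke02]{Ke02} S. Kebekus, \textit{Families of singular rational curves}, J. Algebraic Geom. \textbf{11} (2002), 245--256.

\bibitem[KO73]{KO73} S. Kobayashi, T. Ochiai, \textit{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[Ko96]{Ko96} J. Koll\'ar, \textit{Rational curves on algebraic varieties}, Springer-Verlag, 1996.

\bibitem[La04]{La04} A. Langer, \textit{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

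\bibitem[Li19]{Li19} J. Liu, \textit{Second Chern class of Fano manifolds and anti-canonical geometry}, Math. Ann. \textbf{375} (2019); arXiv:1710.04116.

\bibitem[Li26]{Li26} H. Liu, \textit{Kawamata--Miyaoka type inequality for varieties with nef anticanonical divisor}, arXiv:2608.26597.

\bibitem[LL25]{LL25} H. Liu, J. Liu, \textit{Kawamata--Miyaoka type inequality for $\QQ$-Fano varieties with canonical singularities}, J. Reine Angew. Math. \textbf{819} (2025).

\bibitem[Mk08]{Mk08} N. Mok, \textit{Recognizing certain rational homogeneous manifolds of Picard number 1 from their varieties of minimal rational tangents}, AMS/IP Stud. Adv. Math. \textbf{42} (2008), 41--61.

\bibitem[Ou23]{Ou23} W. Ou, \textit{On generic nefness of tangent sheaves}, Math. Z. \textbf{304} (2023).

\end{thebibliography}

\end{document}
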